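\documentclass{article}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Eigenfunction Approximations of the $\Phi^4_3$ Measure\\ on Closed Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $\Phi^4_3$ measure has an obvious finite-dimensional approximation: expand the free field in eigenfunctions of the Laplacian and discard the frequencies above $N$. The usual constructions do not apply to it, since spectral projections are not uniformly bounded on $L^p$ for $p\neq 2$.

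We prove that these approximations converge on every closed Riemannian $3$-manifold and at every coupling. The limit is the same as for smooth spectral cutoffs, and the low modes converge in total variation at a polynomial rate. In fact the eigenfunctions may be added in any order, provided the mass counterterm is replaced by an explicit non-local quadratic form.
\end{abstract}

\section{Introduction}

Let $M$ be a closed connected Riemannian manifold of dimension three and set $L=1-\Delta$. Fix a real orthonormal basis $(e_k)$ of $L^2(M)$ with $Le_k=\omega_k^2e_k$, $\omega_k\geq1$. The Gaussian free field on $M$ has the Karhunen--Lo\`eve expansion $\sum_k\omega_k^{-1}g_ke_k$, with independent standard Gaussians $g_k$. By a \textit{cutoff} we mean a finitely supported sequence $m=(m_k)$ in $[0,1]$. We say that $m$ has \textit{level at least $n$} if $m_k=1$ whenever $\omega_k<2^n$. Let $\mu^m$ be the law of $\sum_km_k\omega_k^{-1}g_ke_k$. Its covariance is
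\begin{equation*}
C^m(x,y)=\sum_km_k^2\omega_k^{-2}e_k(x)e_k(y).
\end{equation*}
Given a coupling $\lambda>0$ and a symmetric operator $K$, consider the probability measure
\begin{equation}
\nu_{m,K}(d\phi)\propto e^{-V(\phi)}\mu^m(d\phi),\qquad
V(\phi)=\frac\lambda4\int_M:\!\phi^4\!:+\,3\lambda^2\ip{\phi}{K\phi},
\label{Gibbs}
\end{equation}
where the Wick power is taken with respect to the variance $C^m(x,x)$.

The example to keep in mind is the sharp, or Galerkin, cutoff $m_k=1_{\{\omega_k\leq N\}}$. On a surface no $K$ is needed, and the convergence of the Galerkin measures follows from Nelson's argument, see \cite{OT}. In dimension three the densities in (\ref{Gibbs}) do not converge, and one has to decompose the field into scales. The customary estimates need the cutoff to act boundedly on $L^p$ and Besov spaces. This fails for spherical partial sums on the torus \cite{Fef}, and for spectral projections on every closed manifold of dimension at least two \cite{KST}. To our knowledge the convergence of the Galerkin measures has remained open for this reason. Our first result settles it.

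Call $\chi:[0,\infty)\to[0,1]$ a \textit{profile} if it is non-increasing, left-continuous, compactly supported and equal to $1$ on $[0,1]$. The indicator of $[0,1]$ is a profile.

\begin{theorem}
\label{ThmSharp}Let $\lambda>0$ and $a\in\mathbb R$. There is a probability measure $\nu_{\lambda,a}$ with the following property. Let $\chi$ be a profile, and let $\nu_N$ be the measure (\ref{Gibbs}) with
\begin{equation*}
m_k=\chi(\omega_k/N),\qquad K=\Big(\frac{\log N}{16\pi^2}+c_\chi+a\Big)\mathrm{Id},
\end{equation*}
where the number $c_\chi$, defined in (\ref{cchi}), depends only on $\chi$. Then $\nu_N\to\nu_{\lambda,a}$ weakly on $H^{-\alpha}(M)$ for every $\alpha>1/2$. The laws of $(\ip{\phi}{e_k}:\omega_k\leq N^{1/4}/2)$ under $\nu_N$ and $\nu_{\lambda,a}$ are at total variation distance $O(N^{-\kappa})$, for an absolute constant $\kappa>0$.
\end{theorem}

The shape of the cutoff enters the proof only through the operator $(C^m)^{\circ3}$ with kernel $C^m(x,y)^3$. Once this operator is subtracted, all cutoffs behave alike. Write $\|B\|_*$ for the norm of $B:H^{1/8}\to H^{-1/8}$.

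\begin{theorem}
\label{ThmMain}Let $\lambda,\Lambda>0$. There are $n_0$ and $C$, depending only on $M,\lambda,\Lambda$, and an absolute constant $\kappa>0$, such that the following holds for cutoffs of level at least $n_0$ and counterterms
\begin{equation*}
K=(C^m)^{\circ3}+B,\qquad B\text{ symmetric},\quad\|B\|_*\leq\Lambda .
\end{equation*}

\begin{itemize}
\item[(i)] If $m$ and $m'$ have level at least $n\geq n_0$, then the total variation distance between the laws of $(\ip{\phi}{e_k}:\omega_k<2^{n/4})$ under $\nu_{m,K}$ and $\nu_{m',K'}$ is at most
\begin{equation*}
C\left(2^{-\kappa n}+\|B-B'\|_*\right).
\end{equation*}

\item[(ii)] For $\alpha>1/2$ there is $c>0$ such that $\int\exp(c\|\phi\|_{H^{-\alpha}}^4)\,d\nu_{m,K}$ is bounded uniformly in $m$ and $K$.

\item[(iii)] Along any sequence for which the level tends to infinity and $B$ converges in $\|\cdot\|_*$, the measures $\nu_{m,K}$ converge weakly on $H^{-\alpha}$, $\alpha>1/2$. The limit depends only on $M$, $\lambda$ and the limit of $B$. It is not Gaussian, and under it any finite set of coordinates $\ip{\phi}{e_k}$ has a law equivalent to Lebesgue measure.
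\end{itemize}
\end{theorem}

The measure $\nu_{\lambda,a}$ is the limit in (iii) for the operator $B_a$ defined in (\ref{Ba}). In particular the expansion converges unconditionally: enumerate the eigenfunctions in any order, keep the first $i$ of them, and take $K=(C^m)^{\circ3}+B_a$. The resulting measures tend to $\nu_{\lambda,a}$ as $i\to\infty$.

\bigskip

An arbitrary cutoff destroys the spatial decay of the covariance. What remains is the inequality $0\leq C^m\leq L^{-1}$ between operators, which holds in each dyadic shell of frequencies and is preserved by pointwise products of kernels. We arrange the renormalisation so that nothing more is needed. The usual paraproduct is replaced by a stochastic integral in the scale parameter. It\^o's isometry then produces the kernel $C^m(x,y)^3$ exactly, and no commutator with the cutoff appears.

\bigskip

The flat $\Phi^4_3$ model was constructed by Glimm--Jaffe \cite{GJ} and Feldman \cite{Fel}. For the approach by stochastic quantisation see \cite{H,MW,AK,GH}. The closest earlier work is that of Barashkov--Gubinelli \cite{BG}, who prove convergence for a smooth Fourier cutoff on the torus. From them we take the use of the Bou\'e--Dupuis formula, the change of drift by a cubic term and by a term linear in the low frequencies of the shift, and the idea of suppressing the latter term where the noise is large. Sharp cutoffs to cubes on the torus, which are uniformly bounded on $L^p$, $1<p<\infty$, are used in \cite{BDNY}; see \cite{OOT} for a discussion of the choice of projector in a related model. Tails as in (ii) were obtained on the torus by Hairer--Steele \cite{HSt}. On closed manifolds, Bailleul--Dang--Ferdinand--T\^o \cite{BDFT} construct a $\Phi^4_3$ measure as an invariant measure of a singular stochastic PDE, whose local theory is also covered by \cite{HSi}. We work with the Gibbs measures themselves and do not prove here that the limit is invariant for that equation.

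\subsection{Notations}

We write $\|\cdot\|_p$ for the norm of $L^p(M)$, and set $\|h\|_{H^s}=\|L^{s/2}h\|_2$ and $\|h\|_{1,p}=\|h\|_p+\|\nabla h\|_p$. For $2\leq p<\infty$, let $\|\cdot\|_{-1,p}$ be the norm dual to $\|\cdot\|_{1,p'}$, where $1/p+1/p'=1$. H\"older's inequality gives
\begin{equation}
\|\xi h\|_{-1,p}\lesssim\|\xi\|_{-1,2p}\|h\|_{1,2p}.  \label{Product}
\end{equation}
Operators are identified with their kernels. We write $\|A\|$ and $\|A\|_{\HS}$ for the operator and Hilbert--Schmidt norms on $L^2$, and $[A]=\sup_xA(x,x)$. The pointwise product of kernels is $A\circ A'$, and $A^{\circ k}$ is the pointwise power. With $G=L^{-1}$ and $d=d(x,y)$ the Riemannian distance, we use the standard bounds (see \cite{Au,Ho})
\begin{gather}
\sum_{\omega_k\leq R}\left(e_k(x)^2+R^{-2}|\nabla e_k(x)|^2\right)\lesssim R^3,\qquad R\geq1,  \label{Weyl}\\
G(x,y)=\frac1{4\pi d}+O(1),\qquad|\nabla_xG(x,y)|\lesssim d^{-2},  \label{Green}
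\end{gather}
and the embeddings $H^{3/4}\subset L^4$ and $H^1\subset L^6$. By (\ref{Weyl}), $\Tr L^{-b}<\infty$ for $b>3/2$.

Constants may depend on $M,\lambda,\Lambda$ and on integrability exponents, but never on a cutoff or a scale. The letter $\kappa$ stands for an absolute constant in $(0,1]$ which may decrease from line to line. We fix $\varepsilon=2^{-17}$.

The letter $\Xi$ stands for a non-negative random variable each of whose moments is bounded by a constant. It may change from line to line and may depend on cutoffs and scales, but it never depends on a drift. By H\"older's and Minkowski's inequalities, products and averages of such variables are again of this type. All random fields estimated in Section \ref{SecStoch} lie in a fixed finite sum of Wiener chaoses. Hypercontractivity \cite{J} therefore reduces their $L^p$ and Hilbert norms to second moments.

\section{Approximations with Arbitrary Cutoffs}

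Fix a cutoff $m$. For $t\in[j,j+1)$, $j=0,1,\dots$, define
\begin{equation*}
J_te_k=m_k\omega_k^{-1}1_{\{2^j\leq\omega_k<2^{j+1}\}}e_k,\qquad
\dot C_t=J_t^2,\qquad C_t=\int_0^t\dot C_s\,ds .
\end{equation*}
Let $\beta$ be a standard Brownian motion in the span of finitely many $e_k$, including all those with $m_k>0$, and let $(\mathcal F_t)$ be its filtration. When two cutoffs are compared they share the same $\beta$. Set $W_t=\int_0^tJ_s\,d\beta_s$. Since $J_t=0$ for large $t$, the time horizon is in effect finite. We have $C_\infty=C^m$, and $W=W_\infty$ has law $\mu^m$. The Wick powers $\W^k_t=\;:\!W_t^k\!:$ are martingales, with
\begin{equation*}
d\W^k_t=k\W^{k-1}_t\,dW_t,\qquad\E\,\W^k_t(x)\W^k_t(y)=k!\,C_t(x,y)^k .
\end{equation*}

\subsection{Estimates on Covariances and Multipliers}

\begin{lemma}
\label{LemCov}For $t\geq0$,
\begin{gather*}
[C_t]+[\dot C_t]\lesssim2^t,\qquad\|\dot C_t\|+\|C_\infty-C_t\|\lesssim2^{-2t},\qquad\|\dot C_t\|_{\HS}\lesssim2^{-t/2},\\
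\|C_t^{\circ2}\|\lesssim1,\qquad\|C_t^{\circ2}\|_{\HS}\lesssim2^{t/2},\qquad\|C_t^{\circ3}\|\lesssim1+t .
\end{gather*}
For integers $j\geq0$ and positive operators $A$ of finite rank with continuous kernel,
\begin{equation*}
\|G\circ A\|\lesssim2^j\|A\|+2^{-2j}[A],\qquad\|G\circ C_j\|_{\HS}\lesssim2^{j/2}.
\end{equation*}
\end{lemma}

\begin{proof}
The first line follows from (\ref{Weyl}) and $m_k\leq1$. For the second, write $C_t^{\circ k}=k\int_0^tC_s^{\circ(k-1)}\circ\dot C_s\,ds$ and apply Lemma \ref{LemSchur}(i) of the appendix.

Split $G=G_<+G_\geq$ at frequency $2^j$. Then $[G_<]\lesssim2^j$, $\|G_\geq\|\leq2^{-2j}$ and $\|G_\geq\|_{\HS}\lesssim2^{-j/2}$. The same lemma gives the bound on $\|G\circ A\|$, as well as $\|G_\geq\circ C_j\|_{\HS}\lesssim2^{j/2}$. Finally $G_<$ is the operator $C_j$ of a particular cutoff, so that $\|G_<\circ C_j\|^2_{\HS}\leq\|G_<^{\circ2}\|_{\HS}\|C_j^{\circ2}\|_{\HS}\lesssim2^j$.
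\end{proof}

\medskip

We need one family of auxiliary multipliers, unrelated to $m$. For $a\geq0$ let $\Gamma_ae_k=\gamma_a(\omega_k)e_k$, where
\begin{equation*}
\gamma_a(\omega)=
\begin{cases}
1, & \omega<2^{a/4},\\
\exp(-2^{-a}\omega^2), & 2^{a/4}\leq\omega<2^a,\\
0, & \omega\geq2^a .
\end{cases}
\end{equation*}

\begin{lemma}
\label{LemGamma}We have $\|\Gamma_ah\|_4\leq(1+C2^{-a/4})\|h\|_4$. For $r\leq s$,
\begin{equation*}
\|\Gamma_ah\|_{H^s}\leq2^{a(s-r)}\|h\|_{H^r},\qquad\|(1-\Gamma_a)h\|_{H^r}\leq2^{-a(s-r)/4}\|h\|_{H^s}.
\end{equation*}
\end{lemma}

\begin{proof}
Only the first claim needs an argument. The operator $\exp(-2^{-a}L)$ is a contraction of $L^4$. Its difference from $\Gamma_a$ maps $L^2$ to $H^{3/4}$ with norm at most $\sup_{\omega\geq1}\omega^{3/4}|\gamma_a(\omega)-\exp(-2^{-a}\omega^2)|\lesssim2^{-a/4}$.
\end{proof}

\medskip

At scale $j$ we abbreviate
\begin{equation*}
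h^\flat=\Gamma_{j/8}h,\qquad h^\sharp=h-h^\flat .
\end{equation*}
In an expression indexed by a time $s$ and not by $j$, it is understood that $j=\lfloor s\rfloor$.

\subsection{Stochastic Estimates\label{SecStoch}}

For integers $j\geq0$ and $t\geq j$ put
\begin{equation*}
w_j=W_{j+1}-W_j,\qquad D_{j,t}=\W^2_{t\wedge(j+1)}-\W^2_j,\qquad D_j=D_{j,j+1}.
\end{equation*}
Let $Y_t=\int_0^t\dot C_s\W^3_s\,ds$ and $Y=Y_\infty$. We also introduce the positive operators
\begin{equation*}
T_s=\dot C_s\circ(C_\infty-C_s),\qquad\Sigma_s=6\,C_s\circ T_s .
\end{equation*}
By Lemmas \ref{LemCov} and \ref{LemSchur}, and by integration at fixed $(x,y)$,
\begin{equation}
\|T_s\|\lesssim2^{-s},\qquad\|\Sigma_s\|\lesssim1,\qquad\int_0^\infty\Sigma_s\,ds=(C^m)^{\circ3}.  \label{Sunset}
\end{equation}
Lastly, define a random field $P_s$ and a random operator $Q_s$ by
\begin{equation}
P_s=W_s\,T_s\W^2_s-\tfrac13\Sigma_sW_s,\qquad Q_sh=W_s\,T_s(W_sh)-\tfrac16\Sigma_sh .  \label{PQ}
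\end{equation}
Thus $P_s$ is the Wick product $W_s\diamond T_s\W^2_s$, and $Q_s$ is centered.

\begin{proposition}
\label{PropStoch}Let $2\leq p<\infty$, $a\geq0$, $t\geq j$ and $s\in[j,j+1)$, and let $U$ be a deterministic operator. Then
\begin{gather}
2^{-j/2}\|w_j\|_p+2^{j/2}\|w_j\|_{-1,p}+2^{-j}\|D_{j,t}\|_p+\|D_{j,t}\|_{-1,p}\leq\Xi,  \label{E1}\\
2^{a/2}\|Y-Y_a\|_p+2^{-a/2}\|\nabla Y_a\|_p\leq(1+a)\,\Xi,  \label{E2}\\
\|Y\|_{H^{1/4}}+2^{a/10}\|(1-\Gamma_a)Y\|_p\leq\Xi,  \label{E3}\\
\|w_jY\|_{-1,4}+\|w_jY^2\|_{-1,4}\leq2^{-j/10}\,\Xi,  \label{E4}\\
\|(D_jY^\sharp)^\sharp\|_{H^{\varepsilon-1}}\leq2^{-\kappa j}\,\Xi,  \label{E5}\\
\|P_s^\flat\|_2+\|\Gamma_{j/8}Q_s\Gamma_{j/8}\|\leq2^{-j/8}\,\Xi,  \label{E6}\\
\|U(W-W_j)\|_{H^{-7/8}}\leq2^{-j/16}\|U\|_*\,\Xi .  \label{E7}
\end{gather}
\end{proposition}

\begin{proof}
Lemmas \ref{LemCov} and \ref{LemSchur} are used throughout.

\underline{Ad (\ref{E1}):} The covariance $A$ of $w_j$ satisfies $[A]\lesssim2^j$ and $\|A\|\lesssim2^{-2j}$. The covariance of $D_{j,t}$ is $A=4\int_j^{t\wedge(j+1)}C_r\circ\dot C_r\,dr$, for which $[A]\lesssim2^{2j}$ and $\|A\|\lesssim2^{-j}$. Now apply Lemma \ref{LemNeg}.

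\underline{Ad (\ref{E2}), (\ref{E3}):} Let $R_r$ be diagonal in the basis $(e_k)$, with $0\leq R_r\leq\dot C_r$. The covariance of $R_r\W^3_r$ is $6R_rC_r^{\circ3}R_r$. This is at most $C(1+r)2^{-4r}$ times the projection onto the frequencies below $2^{r+1}$. By (\ref{Weyl}),
\begin{equation*}
\E|R_r\W^3_r(x)|^2\lesssim(1+r)2^{-r},\qquad\E|\nabla R_r\W^3_r(x)|^2\lesssim(1+r)2^{r},
\end{equation*}
and $\E\|R_r\W^3_r\|^2_{H^{1/4}}\lesssim(1+r)2^{-r/2}$. Take square roots and integrate in $r$. We use $R_r=\dot C_r$, or $R_r=(1-\Gamma_a)\dot C_r$, which vanishes for $r\leq a/4-1$.

\underline{Ad (\ref{E4}):} Take $a=3j/4$ and $\tilde Y=Y-Y_a$. By the product formula,
\begin{equation*}
w_j\tilde Y=w_j\diamond\tilde Y+3\int_j^\infty\big((C_{r\wedge(j+1)}-C_j)\circ\dot C_r\big)\W^2_r\,dr .
\end{equation*}
The first term has a covariance of norm $\lesssim2^{-2j}$. So does the second, because the operator inside the integral has norm $\lesssim2^{j-2r}$ and $\|C_r^{\circ2}\|\lesssim1$. At each point, $w_j\tilde Y$ has $L^2(\Omega)$ norm $\lesssim(1+j)2^{j/8}$. Lemma \ref{LemNeg} gives
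\begin{equation*}
\|w_j\tilde Y\|_{-1,p}\leq(1+j)2^{-5j/8}\,\Xi .
\end{equation*}
By (\ref{E2}), $\|Y_a\|_{1,p}+\|Y_a^2\|_{1,p}\leq(1+j)2^{3j/8}\Xi$. Hence, by (\ref{Product}) and (\ref{E1}), each of $w_jY_a$, $w_jY_a^2$ and $w_j\tilde YY_a$ has $\|\cdot\|_{-1,4}$ norm at most $(1+j)^22^{-j/8}\Xi$. For the remaining term, $\|w_j\tilde Y^2\|_4\leq(1+j)^22^{-j/4}\Xi$.

\underline{Ad (\ref{E5}):} Here $Y^\sharp=\int R_r\W^3_r\,dr$ with $R_r=(1-\Gamma_{j/8})\dot C_r$, and only $r>j/32-1$ contributes. For $b=j,j+1$ the product formula reads
\begin{equation*}
\W^2_b\,R_r\W^3_r=\W^2_b\diamond R_r\W^3_r+6\,W_b\diamond U_b\W^2_r+6\,(C_{b\wedge r}^{\circ2}\circ R_r)W_r,
\end{equation*}
where $U_b=C_{b\wedge r}\circ R_r$ has norm $\lesssim2^{-r}$. Subtracting the two identities gives
\begin{equation*}
D_j\,R_r\W^3_r=\xi_{5,r}+\xi_{3,r}+\xi_{1,r},
\end{equation*}
with $\xi_{i,r}$ in the $i$-th chaos. If $A$ is the covariance of $D_j$, then $\|G\circ A\|\lesssim1$. Therefore
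\begin{equation*}
\E\|\xi_{5,r}\|^2_{H^{-1}}\lesssim\Tr\big((G\circ A)R_rC_r^{\circ3}R_r\big)\lesssim(1+r)\|R_r\|^2_{\HS}\lesssim(1+r)2^{-r}.
\end{equation*}
For $r\leq j$ we have $\xi_{3,r}=6\,w_j\diamond U_j\W^2_r$, so that
\begin{equation*}
\E\|\xi_{3,r}\|^2_{H^{-1}}\lesssim\|G\circ(C_{j+1}-C_j)\|\,\|U_j\|^2\Tr C_r^{\circ2}\lesssim2^{-j}\leq2^{-r}.
\end{equation*}
For $r>j$ we treat the two values of $b$ separately:
\begin{equation*}
\E\|W_b\diamond U_b\W^2_r\|^2_{H^{-1}}\lesssim\|G\circ C_b\|_{\HS}\|U_b\|^2\|C_r^{\circ2}\|_{\HS}\lesssim2^{j/2-3r/2}\leq2^{-r}.
\end{equation*}
Thus $\xi=\int(\xi_{5,r}+\xi_{3,r})\,dr$ satisfies $\|\xi\|_{H^{-1}}\leq2^{-j/70}\Xi$.

Next, $\xi_{1,r}$ vanishes for $r\leq j$. For $r>j$ it is the image of $W_r$ under an operator of norm $\lesssim2^{2j-2r}$. By Lemma \ref{LemSchur}(iii), $\eta=\int\xi_{1,r}\,dr$ satisfies $\|\eta\|_{H^{-3/4}}\leq\Xi$, and Lemma \ref{LemGamma} gives $\|\eta^\sharp\|_{H^{\varepsilon-1}}\leq2^{-\kappa j}\Xi$. Since $\xi=D_jY^\sharp-\eta$, we also have $\|\xi\|_{H^{-3/4}}\leq2^j\Xi$. By interpolation,
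\begin{equation*}
\|\xi\|_{H^{\varepsilon-1}}\leq2^{4\varepsilon j-(1-4\varepsilon)j/70}\,\Xi\leq2^{-\kappa j}\,\Xi .
\end{equation*}

\underline{Ad (\ref{E6}):} Since $\|C_s\|_{\HS}\lesssim1$ and $\Tr C_s\lesssim2^j$,
\begin{align*}
\E\ip{e_k}{Q_se_l}^2&\leq2\|e_k\|_\infty^2\|e_l\|_\infty^2\|T_s\|^2\|C_s\|^2_{\HS}\lesssim2^{-2j}\|e_k\|_\infty^2\|e_l\|_\infty^2,\\
\E\ip{P_s}{e_k}^2&\lesssim\|e_k\|_\infty^2\|T_sC_s^{\circ2}T_s\|\Tr C_s\lesssim2^{-j}\|e_k\|_\infty^2 .
\end{align*}
Sum over $\omega_k,\omega_l<2^{j/8}$. On this range $\sum_k\|e_k\|_\infty^2\lesssim2^{3j/4}$ by (\ref{Weyl}).

\underline{Ad (\ref{E7}):} Write $U=L^{1/16}U_0L^{1/16}$, so that $\|U_0\|=\|U\|_*$. We have $L^{1/8}(C_\infty-C_j)\leq2^{-j/8}L^{-13/16}$. The second moment in question is thus at most $2^{-j/8}\Tr(L^{-3/4}U_0L^{-13/16}U_0^*)\leq2^{-j/8}\|U_0\|^2\Tr L^{-25/16}$.
\end{proof}

\medskip

For $h\in L^4$ define
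\begin{equation*}
N_t[h]=\sum_{0\leq j\leq t}D_{j,t}\,\Gamma_{j/8}h .
\end{equation*}
Let $\zeta_t$ be the norm of the map $h\mapsto J_tN_t[h]$ from $L^4$ to $L^2$. It is an adapted process.

\begin{lemma}
\label{LemZeta}We have $\zeta_t\leq(1+t)\,\Xi$.
\end{lemma}

\begin{proof}
Let $\|f\|_2\leq1$ and $g=J_tf$, so that $\|g\|_{H^1}\leq1$ and $\|g\|_2\lesssim2^{-t}$. For $j\leq t$,
\begin{equation*}
\|gh^\flat\|_{1,4/3}\lesssim\|g\|_{H^1}\|h^\flat\|_4+\|g\|_2\|h^\flat\|_{H^2}\lesssim(1+2^{j/4-t})\|h\|_4 .
\end{equation*}
Hence $\zeta_t\lesssim\sum_{j\leq t}\|D_{j,t}\|_{-1,4}$, and (\ref{E1}) applies.
\end{proof}

\subsection{Renormalisation and Uniform Bounds}

From now on $K=(C^m)^{\circ3}+B$ with $\|B\|_*\leq\Lambda$. A \textit{drift} is a progressively measurable process $u$, with values in the same space as $\beta$, such that
\begin{equation*}
\E|u|^2+\E\|\Theta\|_4^4<\infty,\qquad\text{where}\quad|u|^2=\int_0^\infty\|u_t\|_2^2\,dt,\quad\Theta=\int_0^\infty J_tu_t\,dt .
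\end{equation*}
The Bou\'e--Dupuis formula \cite{BD}, in the form given in \cite{U}, applies to every measurable $F$ which is bounded below and of polynomial growth. It states that $-\log\E e^{-F(W)}$ is the infimum of $\E[F(W+\Theta)+\frac12|u|^2]$ over progressively measurable $u$ with $\E|u|^2<\infty$. On the finite-dimensional support of $\mu^m$, the polynomial $V-\frac\lambda8\|\cdot\|_4^4$ is bounded below. So for bounded measurable $f$ only drifts have finite cost, and
\begin{equation}
-\log\E e^{-(f+V)(W)}=\inf_{u\text{ drift}}\E\left[(f+V)(W+\Theta)+\tfrac12|u|^2\right].  \label{BoueDupuis}
\end{equation}
With a drift we associate
\begin{equation*}
\ell_t=u_t+\lambda J_t\left(\W^3_t+3N_t[\Theta]\right),\qquad Z=\Theta+\lambda Y,\qquad\rho=1+\|\Theta\|_4+|\ell|^{1/2}.
\end{equation*}
The modes of $\Theta$ below frequency $2^j$ are $\mathcal F_j$-measurable. Hence $\Gamma_{j/8}\Theta$ is $\mathcal F_j$-measurable, and
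\begin{equation*}
N_t[\Theta]=\int_0^t\Theta^\flat\,d\W^2_s
\end{equation*}
is a square integrable martingale. In particular $\E\rho^4<\infty$.

\begin{lemma}[Renormalisation]
\label{LemIdentity}There is a number $c_{m,K}$ such that, for every drift,
\begin{gather*}
\E\left[V(W+\Theta)+\tfrac12|u|^2\right]=c_{m,K}+\mathcal J(u),\\
\mathcal J(u)=\E\Big[\tfrac\lambda4\|\Theta\|_4^4+\tfrac12|\ell|^2+\Psi_B+\sum_{j\geq0}\Psi_j\Big].
\end{gather*}
Here $\Psi_B=6\lambda^2\ip{BW}{Z}+3\lambda^2\ip{\Theta}{B\Theta}$ and
\begin{align*}
\Psi_j={}&\tfrac32\lambda\ip{D_j}{(Z^\sharp)^2-2\lambda Y^\sharp Z^\sharp}+\lambda\ip{w_j}{Z^3-3\lambda YZ^2+3\lambda^2Y^2Z}\\
&+\lambda^2\int_j^{j+1}\Big(6\ip{\Sigma_sW}{Z^\sharp}+3\ip{\Theta^\sharp}{\Sigma_s(\Theta+\Theta^\flat)}-18\ip{P_s+Q_s\Theta^\flat}{\Theta^\flat}\Big)ds .
\end{align*}
\end{lemma}

\begin{proof}
Write $\simeq$ for equality of expectations up to a number which does not depend on $u$. Expanding the Wick power,
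\begin{align*}
V(W+\Theta)\simeq{}&\lambda\ip{\W^3_\infty}{\Theta}+\tfrac32\lambda\ip{\W^2_\infty}{\Theta^2}+\lambda\ip{W}{\Theta^3}+\tfrac\lambda4\|\Theta\|_4^4\\
&+6\lambda^2\ip{KW}{\Theta}+3\lambda^2\ip{\Theta}{K\Theta}.
\end{align*}
At each scale, $\Theta^2=2\Theta^\flat\Theta-(\Theta^\flat)^2+(\Theta^\sharp)^2$ and $\E\ip{D_j}{(\Theta^\flat)^2}=0$. Since $\W^2_\infty=\sum_jD_j$,
\begin{equation*}
\ip{\W^2_\infty}{\Theta^2}\simeq2\ip{N_\infty[\Theta]}{\Theta}+\sum_j\ip{D_j}{(\Theta^\sharp)^2}.
\end{equation*}
Let $X_t=\W^3_t+3N_t[\Theta]$. As $X$ is a martingale,
\begin{equation*}
\lambda\ip{X_\infty}{\Theta}+\tfrac12|u|^2\simeq\lambda\int_0^\infty\ip{J_tX_t}{u_t}\,dt+\tfrac12|u|^2=\tfrac12|\ell|^2-\frac{\lambda^2}2\int_0^\infty\ip{X_t}{\dot C_tX_t}\,dt .
\end{equation*}
We have $dX_s=3F_s\,dW_s$ with $F_s=\W^2_s+2W_s\Theta^\flat$. By It\^o's isometry,
\begin{equation*}
\E X_t(x)X_t(y)=9\,\E\int_0^tF_s(x)F_s(y)\dot C_s(x,y)\,ds .
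\end{equation*}
Multiply by $\dot C_t(x,y)$ and integrate in $t$, $x$ and $y$. In view of (\ref{PQ}), this gives
\begin{multline*}
-\frac{\lambda^2}2\int_0^\infty\ip{X_t}{\dot C_tX_t}\,dt\simeq-\frac{9\lambda^2}2\int_0^\infty\ip{F_s}{T_sF_s}\,ds\\
\simeq-\lambda^2\int_0^\infty\Big(18\ip{P_s+Q_s\Theta^\flat}{\Theta^\flat}+6\ip{\Sigma_sW_s}{\Theta^\flat}+3\ip{\Theta^\flat}{\Sigma_s\Theta^\flat}\Big)ds .
\end{multline*}
Since $\Theta^\flat$ is $\mathcal F_s$-measurable, we may replace $\Sigma_sW_s$ by $\Sigma_sW$. Now write $K=B+\int\Sigma_s\,ds$, using (\ref{Sunset}). The terms which contain $\Sigma_s$ add up to
\begin{equation*}
\lambda^2\int_0^\infty\Big(6\ip{\Sigma_sW}{\Theta^\sharp}+3\ip{\Theta^\sharp}{\Sigma_s(\Theta+\Theta^\flat)}\Big)ds .
\end{equation*}
It remains to substitute $\Theta=Z-\lambda Y$ in $\ip{D_j}{(\Theta^\sharp)^2}$, $\ip{w_j}{\Theta^3}$, $\ip{\Sigma_sW}{\Theta^\sharp}$ and $\ip{BW}{\Theta}$, and to discard the terms without $Z$.
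\end{proof}

\begin{proposition}
\label{PropBound}For every drift, $|\Psi_j|\leq2^{-\kappa j}\,\Xi\rho^{23/6}$ and $|\Psi_B|\leq\Xi\rho^3$. Consequently there are constants $c,C>0$ such that
\begin{equation}
\mathcal J(u)\geq c\,\E\rho^4-C .  \label{Coercive}
\end{equation}
\end{proposition}

\begin{proof}
We have $Z=\int J_t\ell_t\,dt-3\lambda\int J_t^2N_t[\Theta]\,dt$. Each mode is active for one unit of time, so the first integral has $H^1$ norm at most $|\ell|$. Moreover $J_t$ maps $L^2$ to $H^{1-\varepsilon}$ with norm $\lesssim2^{-\varepsilon t}$. Lemma \ref{LemZeta} and (\ref{E2}), (\ref{E3}) yield
\begin{equation}
\|Z\|_4\leq\Xi\rho,\qquad\|Z\|_{H^{1-\varepsilon}}+\|\Theta\|_{H^{1/4}}\leq\Xi\rho^2,\qquad\|\Theta\|_{H^{1/8}}\leq\Xi\rho^{3/2},  \label{Apriori}
\end{equation}
the last by interpolation. By Lemma \ref{LemGamma}, $\|(1-\Gamma_a)Z\|_4$ is at most a constant times $\|Z\|_4$, and also at most a constant times $2^{-a/32}\|Z\|_{H^{7/8}}$. Hence
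\begin{equation}
\|(1-\Gamma_a)Z\|_4\leq2^{-a/64}\,\Xi\rho^{3/2}.  \label{Tail}
\end{equation}

The bound on $\Psi_B$ follows from (\ref{Apriori}) and from (\ref{E7}) with $j=0$. By (\ref{E5})--(\ref{E7}), (\ref{Sunset}), (\ref{Apriori}) and Lemma \ref{LemGamma}, the term $\ip{D_j}{Y^\sharp Z^\sharp}=\ip{(D_jY^\sharp)^\sharp}{Z}$ and the three terms under the integral in $\Psi_j$ are at most $2^{-\kappa j}\Xi\rho^3$ in absolute value. We are left with
\begin{equation*}
\ip{D_j}{(Z^\sharp)^2},\qquad\ip{w_jY}{Z^2},\qquad\ip{w_jY^2}{Z},\qquad\ip{w_j}{Z^3}.
\end{equation*}
In these we replace $Z$ by $\hat Z=\Gamma_{128j}Z$. By (\ref{Tail}), (\ref{E1}) and H\"older's inequality, the error is at most $2^{-j}\Xi\rho^{7/2}$. We have
\begin{equation*}
\|\hat Z\|_4\leq\Xi\rho,\qquad\|\hat Z\|_{H^1}\leq2^{128\varepsilon j}\,\Xi\rho^2,\qquad\|\hat Z^\sharp\|_4\leq2^{-j/512}\,\Xi\rho^{3/2},
\end{equation*}
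where $128\varepsilon=1/1024$. Since $\|h^2\|_{1,4/3}\lesssim\|h\|_4\|h\|_{H^1}$, estimates (\ref{E1}) and (\ref{E4}) give
\begin{equation*}
|\ip{D_j}{(\hat Z^\sharp)^2}|+|\ip{w_jY}{\hat Z^2}|+|\ip{w_jY^2}{\hat Z}|\leq2^{-j/1024}\,\Xi\rho^{7/2}.
\end{equation*}
For the cubic term there are two bounds:
\begin{align*}
|\ip{w_j}{\hat Z^3}|&\leq\|w_j\|_4\|\hat Z\|_4^3\leq2^{j/2}\,\Xi\rho^3,\\
|\ip{w_j}{\hat Z^3}|&\lesssim\|w_j\|_{-1,48}\|\hat Z\|_{H^1}\|\hat Z\|_4^{7/4}\|\hat Z\|_6^{1/4}\leq2^{160\varepsilon j-j/2}\,\Xi\rho^{17/4}.
\end{align*}
Their geometric mean with weights $1/3$ and $2/3$ is at most $2^{-j/7}\Xi\rho^{23/6}$. This proves the bound on $\Psi_j$.

By H\"older's inequality, $\E[|\Psi_B|+\sum_j|\Psi_j|]\lesssim(\E\rho^4)^{23/24}$, which implies (\ref{Coercive}).
\end{proof}

\subsection{Comparison of Cutoffs and Convergence}

Let $(m',K')$ be a second pair, with $\|B'\|_*\leq\Lambda$. All objects attached to it carry a prime.

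\begin{proposition}
\label{PropTransfer}There is $n_0$ with the following property. Suppose that $m$ and $m'$ have level at least $n\geq n_0$. For every drift $u'$ for $m'$ there is a drift $u$ for $m$ such that $W+\Theta$ and $W'+\Theta'$ have the same coordinates at all frequencies below $2^{n/4}$, and
\begin{equation*}
\mathcal J(u)\leq\mathcal J'(u')+C\delta\,\E\rho'^4,\qquad\delta=2^{-\kappa n}+\|B-B'\|_* .
\end{equation*}
\end{proposition}

\begin{remark}
Only the fourth moment of $\|\Theta'\|_4$ is under control. In comparing the quartic terms we can therefore afford neither a random factor nor a fixed constant larger than one. This is the reason for the indicator in (\ref{NewDrift}), and for the choice of $\Gamma_n$ as an almost contraction of $L^4$.
\end{remark}

\begin{proof}
For $t<n$, the objects $J_t$, $W_t$, $Y_t$ and $N_t[\cdot]$ agree with their primed versions. For $t\geq n$ we have $\Gamma_nJ_t=\Gamma_nJ'_t=0$. Let $I_t=1_{\{\zeta_t\leq2^{t/8}\}}$ and set
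\begin{equation}
u_t=\Gamma_nu'_t-\lambda(1-\Gamma_n)J_t\left(\W^3_t+3I_tN_t[\Theta]\right).  \label{NewDrift}
\end{equation}
For $t\in[j,j+1)$ the right side involves $u$ only before time $j$. So (\ref{NewDrift}) defines a progressively measurable process by recursion. Integrating against $J_t$, we obtain
\begin{equation*}
\Theta=\Gamma_n\Theta'-\lambda(1-\Gamma_n)Y-R,\qquad R=3\lambda\int_0^\infty I_t(1-\Gamma_n)J_t^2N_t[\Theta]\,dt .
\end{equation*}
The claim about low frequencies follows at once.

\underline{The quartic term:} The integrand of $R$ vanishes for $t\leq n/4-1$, and $J_t$ maps $L^2$ to $H^{3/4}$ with norm $\lesssim2^{-t/4}$. Thanks to $I_t$, we get the deterministic bound $\|R\|_4\lesssim2^{-n/32}\|\Theta\|_4$. If $n_0$ is large this can be absorbed, and Lemma \ref{LemGamma} and (\ref{E3}) give
\begin{equation}
\|\Theta\|_4\leq(1+C2^{-\kappa n})\|\Theta'\|_4+2^{-\kappa n}\,\Xi .  \label{Quartic}
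\end{equation}
Since $Y-Y'$ has no modes below $2^n$, we have $Z-Z'=-(1-\Gamma_n)Z'-R$. Lemma \ref{LemZeta} gives $\|R\|_{H^{7/8}}\leq2^{-\kappa n}\Xi\|\Theta\|_4$. Using (\ref{Apriori}), (\ref{Tail}) and (\ref{E2}), we find
\begin{equation}
\begin{gathered}
\|Y-Y'\|_4\leq2^{-\kappa n}\,\Xi,\qquad\|Z-Z'\|_{H^{7/8}}\leq2^{-\kappa n}\,\Xi\rho'^2,\\
\|Z-Z'\|_4+\|\Theta-\Theta'\|_4\leq2^{-\kappa n}\,\Xi\rho'^{3/2}.
\end{gathered}
\label{Differences}
\end{equation}

\underline{The energy term:} By (\ref{NewDrift}),
\begin{equation*}
\ell_t=\Gamma_n\ell'_t+3\lambda\Gamma_nJ_tN_t[\Theta-\Theta']+3\lambda(1-I_t)(1-\Gamma_n)J_tN_t[\Theta].
\end{equation*}
The second term vanishes for $t\geq n$ and the third for $t\leq n/4-1$. Also $(1-I_t)\zeta_t\leq2^{-t/8}\zeta_t^2$. Lemma \ref{LemZeta}, (\ref{Quartic}) and (\ref{Differences}) yield
\begin{equation}
|\ell|\leq|\ell'|+2^{-\kappa n}\,\Xi\rho'^{3/2}.  \label{Energy}
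\end{equation}
From (\ref{Quartic}) and (\ref{Energy}) we see that $\rho\leq\Xi\rho'$ and
\begin{equation*}
\tfrac\lambda4\|\Theta\|_4^4+\tfrac12|\ell|^2\leq\tfrac\lambda4\|\Theta'\|_4^4+\tfrac12|\ell'|^2+2^{-\kappa n}\big(C\rho'^4+\Xi\rho'^{7/2}\big).
\end{equation*}
The last term has expectation $\lesssim2^{-\kappa n}\E\rho'^4$. In particular $u$ is a drift.

\underline{The remaining terms:} Let $j<n$ and $s\in[j,j+1)$. Then $D_j=D'_j$, $w_j=w'_j$ and $W_s=W'_s$. Write $C_\infty-C'_\infty=(C_\infty-C_n)-(C'_\infty-C_n)$ and apply Lemma \ref{LemSchur}(i) to each part. This gives
\begin{equation*}
\|T_s-T'_s\|\lesssim2^{j-2n},\qquad\|\Sigma_s-\Sigma'_s\|\lesssim2^{2j-2n}.
\end{equation*}
For deterministic operators $U,U'$ we have
\begin{equation*}
UW-U'W'=(U-U')W+U'(W-W_n)-U'(W'-W_n).
\end{equation*}
Hence, by (\ref{E7}),
\begin{equation}
\|UW-U'W'\|_{H^{-7/8}}\leq\big(\|U-U'\|_*+2^{-n/16}\|U'\|_*\big)\,\Xi .  \label{UW}
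\end{equation}
Together with (\ref{Differences}), this controls the change in $\ip{\Sigma_sW}{Z^\sharp}$. Every other term of $\Psi_j$ is a polynomial of degree at most three in $Z,\Theta,Y$, which H\"older's inequality bounds by their $L^4$ norms. For the last term this is seen from
\begin{equation*}
\ip{P_s+Q_sh}{h}=\ip{T_s(\W^2_s+W_sh)}{W_sh}-\tfrac16\ip{\Sigma_s(2W_s+h)}{h}
\end{equation*}
and $\|W_s\|_4^2+\|\W^2_s\|_2\leq2^j\Xi$. Changing one factor at a time, we obtain
\begin{equation*}
|\Psi_j-\Psi'_j|\leq2^{3j-\kappa n}\,\Xi\rho'^{7/2},\qquad j<n .
\end{equation*}
Use this for $j\leq\kappa n/6$, and Proposition \ref{PropBound} with $\rho\leq\Xi\rho'$ for larger $j$. With a smaller $\kappa$,
\begin{equation*}
\sum_j|\Psi_j-\Psi'_j|\leq2^{-\kappa n}\,\Xi\rho'^{23/6}.
\end{equation*}
Finally, interpolation between $L^2$ and $H^{1/4}$ gives $\|\Theta-\Theta'\|_{H^{1/8}}\leq2^{-\kappa n}\Xi\rho'^{7/4}$. Combined with (\ref{Apriori}), (\ref{Differences}) and (\ref{UW}), this shows that $|\Psi_B-\Psi'_{B'}|\leq\delta\,\Xi\rho'^{7/2}$. All these powers of $\rho'$ are less than four, so we conclude by H\"older's inequality.
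\end{proof}

\medskip

\begin{proof}[Proof of Theorem \ref{ThmMain}]
For bounded measurable $f$ put
\begin{equation*}
\mathcal V(f)=\inf_u\left\{\E f(W+\Theta)+\mathcal J(u)\right\}.
\end{equation*}
By (\ref{BoueDupuis}) and Lemma \ref{LemIdentity},
\begin{equation}
-\log\int e^{-f}d\nu_{m,K}=\mathcal V(f)-\mathcal V(0).  \label{Laplace}
\end{equation}
We have $\mathcal V(0)\geq-C$ by (\ref{Coercive}). Proposition \ref{PropTransfer}, applied with the fixed cutoff $m'_k=1_{\{\omega_k<2^{n_0}\}}$, $B'=0$ and $u'=0$, gives $\mathcal V(0)\leq C$.

\underline{Ad (i):} Let $f\geq0$ be a bounded measurable function of the coordinates with $\omega_k<2^{n/4}$. By (\ref{Coercive}), $c\,\E\rho'^4\leq C+\E f(W'+\Theta')+\mathcal J'(u')$. Proposition \ref{PropTransfer} therefore implies
\begin{equation}
\mathcal V(f)\leq\mathcal V'(f)+C\delta\left(C+\mathcal V'(f)\right).  \label{Compare}
\end{equation}
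If $f=1_E$ then $\mathcal V'(f)\leq C$. Exchanging the two cutoffs, we get $|\mathcal V(f)-\mathcal V'(f)|\lesssim\delta$, uniformly in $E$. This includes $f=0$. Since $\int e^{-1_E}d\nu=1-(1-e^{-1})\nu(E)$, the claim follows from (\ref{Laplace}).

\underline{Ad (ii):} Let $f=-\min(c'\|\phi\|^4_{H^{-\alpha}},r)$ with $c',r>0$. As $\alpha>1/2$, the moment $\E\|W\|^4_{H^{-\alpha}}$ is bounded uniformly in $m$. Hence $\E f(W+\Theta)\geq-C_\alpha c'\,\E\rho^4$. For small $c'$, (\ref{Coercive}) gives $\mathcal V(f)\geq-C$. Let $r\to\infty$ in (\ref{Laplace}).

\underline{Ad (iii):} By (ii) and compactness of Sobolev embeddings, the sequence is tight on each $H^{-\alpha}$, $\alpha>1/2$. By (i), its finite-dimensional marginals are Cauchy in total variation. So it converges weakly to a measure $\nu$, and the marginals of $\nu$ are absolutely continuous. Part (i) also shows that two sequences with the same limit of $B$ have the same limit $\nu$.

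Let $E$ be a set of positive Lebesgue measure in finitely many coordinates. Fix $n\geq n_0$ such that these coordinates have frequencies below $2^{n/4}$, and fix a term $(m',K')$ of the sequence of level at least $n$. For $f=r1_{E^c}$ we have $\mathcal V'(f)\leq C-\log\nu_{m',K'}(E)<\infty$. By (\ref{Compare}), $\mathcal V(f)$ is bounded above uniformly in $r$ and in all terms of level at least $n$. Letting $r\to\infty$ shows that $\nu_{m,K}(E)$ stays bounded away from zero. Thus $\nu(E)>0$.

Finally, under $\nu$ a single coordinate has a density, and by (ii) a small multiple of its fourth power is exponentially integrable. So it is not Gaussian.
\end{proof}

\section{Spectral Cutoffs and Local Counterterms}

We return to the setting of Theorem \ref{ThmSharp}. Let $\chi$ be a profile and $N\geq2$. In this section $C^N$ denotes the covariance for $m_k=\chi(\omega_k/N)$, and constants may depend on $\chi$ and $a$.

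We need one more fact about $M$, namely H\"ormander's asymptotics for the spectral function \cite{Ho}. In the form with geodesic phase (see \cite{CH}), it states that, uniformly in $x,y\in M$ and $R\geq1$,
\begin{equation}
\sum_{\omega_k\leq R}e_k(x)e_k(y)=\frac1{(2\pi)^3}\int_{\xi\in\mathbb R^3,\,|\xi|\leq R}e^{i\xi_1d(x,y)}\,d\xi+O(R^2).  \label{Hormander}
\end{equation}

There is a compactly supported probability measure $\sigma$ on $[1,\infty)$ such that $\chi(r)^2=\sigma([r,\infty))$. Put
\begin{equation*}
F(r)=\int\int_0^{sr}\frac{\sin v}v\,dv\,\sigma(ds).
\end{equation*}
Then $|F(r)|\lesssim\min(r,1)$ and $F(r)=\pi/2+O(1/r)$. We may therefore define $c_\chi$ by
\begin{equation}
\frac1{2\pi^5}\int_0^RF(r)^3\,\frac{dr}r=\frac{\log R}{16\pi^2}+c_\chi+O(R^{-1}),\qquad R\to\infty .  \label{cchi}
\end{equation}
By (\ref{Green}), there is a bounded function $g$ on $M$ such that, uniformly in $x$,
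\begin{equation}
\int_{d(x,y)>r}G(x,y)^3\,dy=\frac{\log(1/r)}{16\pi^2}+g(x)+O(r),\qquad r\to0 .  \label{gdef}
\end{equation}
Define the symmetric operator $B_a$ by
\begin{equation}
\ip{h}{B_ah}=\int_M(a-g)h^2+\frac12\iint G(x,y)^3\left(h(x)-h(y)\right)^2dx\,dy .  \label{Ba}
\end{equation}
It does not depend on $\chi$. It satisfies $\|B_a\|_*<\infty$, because
\begin{equation}
\iint d(x,y)^{-3-1/4}\left(h(x)-h(y)\right)^2dx\,dy\lesssim\|h\|^2_{H^{1/8}}.  \label{Gagliardo}
\end{equation}

\begin{lemma}
\label{LemLocal}With $K$ as in Theorem \ref{ThmSharp}, we have $\|K-(C^N)^{\circ3}-B_a\|_*\lesssim N^{-1/8}$.
\end{lemma}

\begin{proof}
Summation by parts in (\ref{Hormander}) gives
\begin{equation*}
\sum_{\omega_k\leq R}\omega_k^{-2}e_k(x)e_k(y)=\frac1{2\pi^2d}\int_0^{Rd}\frac{\sin v}v\,dv+O(\log R),\qquad R\geq2 .
\end{equation*}
Take $R=sN$ and integrate against $\sigma$. We obtain
\begin{equation}
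C^N(x,y)=\frac{F(Nd)}{2\pi^2d}+O(\log N).  \label{Kernel}
\end{equation}
Let $r=N^{-1/2}$. By (\ref{Weyl}), $\|(G-C^N)(x,\cdot)\|_2\lesssim N^{-1/2}$. By (\ref{Green}) and (\ref{Kernel}), $|G^3-(C^N)^3|\lesssim|G-C^N|(d^{-2}+\log^2N)$ pointwise. The Cauchy--Schwarz inequality now yields
\begin{equation}
\sup_x\int_{d>r}\left|G(x,y)^3-C^N(x,y)^3\right|dy\lesssim N^{-1/2}\big(r^{-1/2}+\log^2N\big)\lesssim N^{-1/4}.  \label{Far}
\end{equation}
Near the diagonal, (\ref{Kernel}) in geodesic polar coordinates gives
\begin{equation*}
\int_{d\leq r}C^N(x,y)^3\,dy=\frac1{2\pi^5}\int_0^{Nr}F(v)^3\,\frac{dv}v+O(r\log N).
\end{equation*}
Combining this with (\ref{cchi}), (\ref{gdef}) and (\ref{Far}), we get
\begin{equation*}
\int_MC^N(x,y)^3\,dy=\frac{\log N}{16\pi^2}+c_\chi+g(x)+O(N^{-1/4}).
\end{equation*}
Consequently $\ip{h}{(K-(C^N)^{\circ3}-B_a)h}$ equals
\begin{equation*}
\frac12\iint\left(C^N(x,y)^3-G(x,y)^3\right)\left(h(x)-h(y)\right)^2dx\,dy+O(N^{-1/4})\|h\|_2^2 .
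\end{equation*}
By (\ref{Far}), the region $d>r$ contributes $O(N^{-1/4})\|h\|_2^2$. On $d\leq r$ the kernel is $O(d^{-3})=O(r^{1/4}d^{-3-1/4})$, so by (\ref{Gagliardo}) this region contributes $O(N^{-1/8})\|h\|^2_{H^{1/8}}$. For a symmetric operator, a bound on the quadratic form is a bound on the norm.
\end{proof}

\medskip

\begin{proof}[Proof of Theorem \ref{ThmSharp}]
The cutoff has level at least $n=\lfloor\log_2N\rfloor$, and $2^{n/4}>N^{1/4}/2$. By Lemma \ref{LemLocal} and Theorem \ref{ThmMain}(iii), $\nu_N$ converges to the limit attached to $B_a$, which we call $\nu_{\lambda,a}$. For the rate, apply Theorem \ref{ThmMain}(i) to $\nu_N$ and $\nu_{N'}$ and let $N'\to\infty$.
\end{proof}

\begin{remark}
The measures $\nu_N$ do not depend on the choice of eigenbasis and are invariant under the isometries of $M$, so the same is true of $\nu_{\lambda,a}$. One may also stop the expansion in the middle of an eigenspace. By (\ref{Hormander}) on the diagonal, the modes with $N<\omega_k\leq N+1$ change the covariance by $O(1)$. Lemma \ref{LemLocal} is therefore unaffected if any of them are added to the sharp cutoff.
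\end{remark}

\section{Appendix}

We collect the general facts on kernels and Wiener chaos which were used above. If $\xi(x)=I_p(f_x)$ and $\eta(x)=I_q(g_x)$ are multiple Wiener integrals, their Wick product is $(\xi\diamond\eta)(x)=I_{p+q}(f_x\otimes g_x)$, see \cite{J}.

\begin{lemma}
\label{LemSchur}
\begin{itemize}
\item[(i)] Let $A\geq0$ have finite rank and a continuous kernel, and let $A'\geq0$ be Hilbert--Schmidt. Then $A\circ A'\geq0$, and
\begin{equation*}
\|A\circ A'\|\leq[A]\,\|A'\|,\qquad\|A\circ A'\|_{\HS}\leq[A]\,\|A'\|_{\HS}.
\end{equation*}

\item[(ii)] Let $\xi,\eta$ be continuous fields as above, with covariances $A,A'$. The covariance of $\xi\diamond\eta$ is at most $\binom{p+q}pA\circ A'$ as an operator. In particular
\begin{equation*}
\E\|\xi\diamond\eta\|^2_{H^{-1}}\leq\tbinom{p+q}p\Tr\big((G\circ A)A'\big).
\end{equation*}

\item[(iii)] For $a,b>0$ and bounded $U$, we have $\Tr(L^{-a}UL^{-b}U^*)\leq\|U\|^2\Tr L^{-a-b}$.
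\end{itemize}
\end{lemma}

\begin{proof}
For (i), write $A(x,y)=\sum_ia_i(x)a_i(y)$. Then $\ip{h}{(A\circ A')h}=\sum_i\ip{a_ih}{A'(a_ih)}$, which lies between $0$ and $[A]\,\|A'\|\,\|h\|_2^2$. The second bound follows from $|A(x,y)|\leq[A]$.

For (ii), symmetrisation does not increase the norm of a tensor. Hence
\begin{equation*}
\E\ip{\xi\diamond\eta}{h}^2\leq(p+q)!\,\Big\|\int h(x)f_x\otimes g_x\,dx\Big\|^2=\tbinom{p+q}p\ip{h}{(A\circ A')h}.
\end{equation*}
Moreover $\Tr(G(A\circ A'))$ and $\Tr((G\circ A)A')$ both equal the integral of the product of the three kernels.

For (iii), the trace equals $\sum_{k,l}\ip{e_k}{Ue_l}^2\omega_k^{-2a}\omega_l^{-2b}$. Bound $\omega_k^{-2a}\omega_l^{-2b}$ by $(a\,\omega_k^{-2a-2b}+b\,\omega_l^{-2a-2b})/(a+b)$ and sum over the free index.
\end{proof}

\begin{lemma}
\label{LemNeg}Let $\xi$ be a smooth random field in a fixed finite sum of Wiener chaoses. Suppose that $\E\xi(x)^2\leq a^2$ for all $x$, and that $\E\ip{\xi}{f}^2\leq b^2\|f\|_2^2$ for all $f$, where $a,b>0$. Then $\|\xi\|_{-1,p}\leq a^{1/3}b^{2/3}\,\Xi$ for $2\leq p<\infty$.
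\end{lemma}

\begin{proof}
Since $\ip{\xi}{h}=\ip{G\xi}{h}+\ip{\nabla G\xi}{\nabla h}$, we have $\|\xi\|_{-1,p}\leq\|G\xi\|_{1,p}$. Fix $x$, and let $f$ be $G(x,\cdot)$ or a component of $\nabla_xG(x,\cdot)$. By (\ref{Green}), $|f|\lesssim d^{-2}$. Thus, for every $r>0$,
\begin{equation*}
\|f1_{\{d\leq r\}}\|_1\lesssim r,\qquad\|f1_{\{d>r\}}\|_2\lesssim r^{-1/2}.
\end{equation*}
It follows that $\ip{\xi}{f}$ has $L^2(\Omega)$ norm $\lesssim ar+br^{-1/2}$. Choose $r=(b/a)^{2/3}$, apply hypercontractivity, and integrate in $x$.
\end{proof}

\end{document}
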